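\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{float}
\usepackage{tabularx}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\bmu{\bar\mu}
\def\one{\mathbf 1}
\newcommand{\io}{\mathtt{i}}
\newcommand{\wo}{\mathtt{w}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\Av}{\overline{Av}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Projections of diagonal self-affine measures]{A short proof of the projection theorem for planar diagonal self-affine measures}
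\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Py\"or\"al\"a. If $\mu$ is a planar self-affine measure generated by diagonal contractions which are not all similarities and which satisfy an irrationality condition, then
$$
\dimh \pi\mu=\min\{1,\dimh\mu\}
$$
for the orthogonal projection $\pi$ onto any line other than the coordinate axes. The proof averages out the two coordinates one after the other, by applying the law of large numbers for martingale differences along two different filtrations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a compactly supported probability measure on $\R^2$, and let $\dimh\mu=\inf\{\dimh E:\ \mu(E)>0\}$. Write $\pi_\theta(x,y)=x+2^\theta y$; up to a scaling, this is the orthogonal projection onto the line through $(1,2^\theta)$. By the version for measures of Marstrand's theorem \cite{Marstrand,HuTaylor}, the image $\pi_\theta\mu=\mu\circ\pi_\theta^{-1}$ satisfies
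\begin{equation}\label{eq-expected}
\dimh\pi_\theta\mu=\min\{1,\dimh\mu\}
\end{equation}
for almost every $\theta$. For measures of dynamical origin, one hopes to decide whether \eqref{eq-expected} holds for a given $\theta$.

Peres and Shmerkin \cite{PeresShmerkin} showed that planar self-similar sets with an irrational rotation have no exceptional directions. The corresponding result for measures was proved by Hochman and Shmerkin \cite{HS12} under strong separation, and by Falconer and Jin \cite{FalconerJin} in general. For self-affine carpets, irrationality of the rotation is replaced by an arithmetic condition on the contraction ratios, and the two coordinate directions have to be excluded. Results of this kind were obtained by Ferguson, Jordan and Shmerkin \cite{FJS} for sets, by Ferguson, Fraser and Sahlsten \cite{FFS} for measures on Bedford--McMullen carpets, and by B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW} for diagonal self-affine measures under a separation condition. Py\"or\"al\"a \cite{Pyorala} then removed all separation assumptions. The purpose of this paper is to give a simpler proof of that result.

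By a diagonal iterated function system we mean a finite family $\Phi=\{\varphi_i\}_{i\in\Gamma}$ of maps
$$
\varphi_i(x,y)=(\lambda_1(i)x,\ \lambda_2(i)y)+a_i,\qquad 0<|\lambda_1(i)|,|\lambda_2(i)|<1,\quad a_i\in\R^2.
$$
Its self-affine measures are the probability measures satisfying $\mu=\sum_{i\in\Gamma}p_i\,\varphi_i\mu$ for a probability vector $(p_i)_{i\in\Gamma}$ with positive entries.

\begin{theorem}[Theorem 1.1 of \cite{Pyorala}]\label{theorem-main}
Let $\mu$ be a self-affine measure of a diagonal iterated function system on $\R^2$ for which
\begin{enumerate}
\item $|\lambda_1(l)|\neq|\lambda_2(l)|$ for some $l\in\Gamma$, and
\item $\frac{\log|\lambda_s(i)|}{\log|\lambda_t(j)|}\notin\Q$ for some $s,t\in\{1,2\}$ and $i,j\in\Gamma$.
\end{enumerate}
Then $\dimh\pi_\theta\mu=\min\{1,\dimh\mu\}$ for every $\theta\in\R$.
\end{theorem}

We know of no earlier proof of the full statement other than the one in \cite{Pyorala}. Among more recent projection theorems, those of Wu \cite{Wu} allow countably many exceptional directions, and those of B\'ar\'any, K\"aenm\"aki and Kolossv\'ary \cite{BKK} require strong irreducibility. Our proof uses Marstrand's theorem, the renewal theorem, and basic facts from probability, ergodic theory and dimension theory.

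\subsection{On the proof}

Let $(X,Y)$ be a random point with law $\mu$, and suppose for now that the vertical direction is the more strongly contracted one. The geometric picture we use comes from \cite{FFS,BKPW,Pyorala}: at small scales, $\mu$ is built from products of the law $\nu$ of $X$ with vertical slices of $\mu$. As in those works and in \cite{PeresShmerkin,HS12}, irrationality supplies the averaging over directions that is needed to apply Marstrand's theorem.

In \cite{Pyorala}, this picture is made precise by conditioning on symbolic approximate squares. One has to control the mass of the squares and of their boundaries, and to show by differentiation of measures that the conditioned measures are close to products. The relative scale of the two factors is not controlled. A second multiscale argument, based on suspension flows and a skew product, is therefore used to get an entropy bound that is uniform in the direction.

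We avoid these steps by never conditioning on a square. The local dimension of the law of $X+Y$ is bounded from below by the average over $k$ of $h_k(X+Y)$, where $h_k$ is a fixed Lipschitz function that measures information at scale $2^{-k}$. By the law of large numbers for martingale differences, the terms of such an average may be replaced by conditional expectations. This device is taken from \cite{HS15,HochmanHost}. Our observation is that it can be used \emph{twice, with different filtrations}.

First we condition on all of $X$ and on the cylinder of height $2^{-k}$, which integrates $Y$ against a slice. Up to a small error, this slice is determined by a bounded number of further symbols. Then we forget $X$ and condition on the much longer word whose cylinder has width about $2^{-k}$. This leaves the approximate slice fixed and integrates $X$ against a copy of $\nu$. The product measure thus appears as an iterated integral.

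If the second conditioning is done a bounded number of scales early, the renewal theorem and Weyl's criterion average over the relative scale of the factors. Hence no bound uniform in the direction is needed. The argument also covers equal Lyapunov exponents without change. Finally, \cite{Pyorala} quotes the local entropy averages theorem of \cite{HS12} and the dimension formula of Feng and Hu \cite{FengHu}. We prove what we need of these in Sections \ref{sec-lea} and \ref{sec-slices}.

\begin{table}[H]
\caption{Notation}
\begin{tabularx}{\textwidth}{@{}p{0.2\textwidth}X@{}}
\toprule
$\nu$, $\mu_\io$ & The law of $X$, and the law of $Y$ given $X=X(\io)$\\
$\xi_i$, $\eta_i$ & $-\log|\lambda_1(i)|$ and $-\log|\lambda_2(i)|$; these lie in $[1/K,K]$\\
$S_n$, $T_n$ & Random walks with steps $\xi_i$, $\eta_i$ and mean steps $\chi_1$, $\chi_2$\\
$s_k$, $t_k$ & The first $n$ with $S_n\geq k$, respectively $T_n\geq k$\\
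$\cF_k$, $\cG_k$ & The $\sigma$-algebras generated by $(X,\io|_{t_k})$ and by $\io|_{s_k}$\\
$\Av_k u_k$ & $\limsup_{N\to\infty}\frac1N\sum_{k=1}^N u_k$\\
$u_k\sim v_k$ & $\frac1N\sum_{k=1}^N(u_k-v_k)\to0$ almost surely\\
\bottomrule
\end{tabularx}
\end{table}

\section{Preliminaries}

Throughout, $\Phi$ and $\mu$ are as in Theorem \ref{theorem-main}. Logarithms are in base $2$. Implicit constants depend only on $\Phi$, on $(p_i)$, and on any parameter shown as a subscript. All measures on $\R$ and $\R^2$ are compactly supported Borel probability measures.

\subsection{Entropy and dimension}

Let $\cD_n$ be the partition of $\R$ or $\R^2$ into dyadic cells of side $2^{-n}$, let $\cD_n(z)$ be the cell containing $z$, and put $H_n(\rho)=-\sum_{Q\in\cD_n}\rho(Q)\log\rho(Q)$. We use the standard relations (see \cite{FanLauRao})
\begin{equation}\label{eq-dimension}
\dimh\rho=\essinf_{z}\ \liminf_{n\to\infty}\frac{-\log\rho(\cD_n(z))}{n}\leq\liminf_{n\to\infty}\frac{H_n(\rho)}{n},
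\end{equation}
where the essential infimum is with respect to $\rho$. The equality implies that $\dimh(\rho\times\rho')\geq\dimh\rho+\dimh\rho'$. If $F$ is an affine map of $\R$ with $2^{-k-K}\leq|F'|\leq2^{-k}$, then each cell of $F^{-1}\cD_{k+n}$ meets $O_K(1)$ cells of $\cD_n$ and conversely, so
\begin{equation}\label{eq-scaling}
H_{k+n}(F\rho)=H_n(\rho)+O_K(1).
\end{equation}

\begin{theorem}[Marstrand's theorem for measures \cite{HuTaylor,HuntKaloshin}]\label{theorem-marstrand}
Let $\rho$ be a measure on $\R^2$, and let $P_u(x,y)=ux+y$. Then $\dimh P_u\rho=\min\{1,\dimh\rho\}$ for Lebesgue-almost every $u\in\R$.
\end{theorem}

\subsection{Self-affine measures}

Our probability space is $\Gamma^\N$ with the Bernoulli measure $\bmu$ of weights $(p_i)$ and the left shift $\sigma$. For $\io=(i_1,i_2,\ldots)$, let $\io|_n=(i_1,\ldots,i_n)$. Write $\varphi_i(x,y)=(f_i(x),g_i(y))$ and $\varphi_{\io|_n}=\varphi_{i_1}\circ\cdots\circ\varphi_{i_n}$, and define $f_{\io|_n}$ and $g_{\io|_n}$ likewise. The random point
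$$
(X(\io),Y(\io))=\lim_{n\to\infty}\varphi_{\io|_n}(0)
$$
has law $\mu$. Conjugating by a homothety, we assume that $|X|,|Y|\leq1$.

Let $\cP$ be the space of probability measures on $[-1,1]$. Its weak topology is given by the metric $d(\rho,\rho')=\sup|\int F\,d\rho-\int F\,d\rho'|$, where the supremum is over $1$-Lipschitz functions $F$. Let $\nu\in\cP$ be the law of $X$, and let $\mu_\io\in\cP$ be the conditional law of $Y$ given $X=X(\io)$.

Put $\xi_i=-\log|\lambda_1(i)|$ and $\eta_i=-\log|\lambda_2(i)|$, and fix an integer $K$ such that all these numbers lie in $[1/K,K]$. Let $\chi_1=\sum_i p_i\xi_i$ and $\chi_2=\sum_i p_i\eta_i$. For $n\geq0$ and $k\in\Z$, define
\begin{align*}
S_n&=\xi_{i_1}+\cdots+\xi_{i_n}, & s_k&=\min\{n\geq0:\ S_n\geq k\},\\
T_n&=\eta_{i_1}+\cdots+\eta_{i_n}, & t_k&=\min\{n\geq0:\ T_n\geq k\}.
\end{align*}
For $k\geq0$, both $S_{s_k}$ and $T_{t_k}$ lie in $[k,k+K)$.

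Let $\cF_k$ be the $\sigma$-algebra generated by $X$ and $\io|_{t_k}$, and let $\cG_k$ be the one generated by $\io|_{s_k}$. Both increase with $k$.

\begin{lemma}\label{lemma-laws}
The conditional law of $Y$ given $\cF_k$ is $g_{\io|_{t_k}}\mu_{\sigma^{t_k}\io}$, and the conditional law of $X$ given $\cG_k$ is $f_{\io|_{s_k}}\nu$. Each is supported on an interval of length $2^{1-k}$.
\end{lemma}

\begin{proof}
For a bounded stopping time $\tau$, the sequence $\sigma^\tau\io$ has law $\bmu$ and is independent of $\io|_\tau$. Moreover, $X=f_{\io|_\tau}(X(\sigma^\tau\io))$ and $Y=g_{\io|_\tau}(Y(\sigma^\tau\io))$. Since the maps $f_i$ are invertible, $\cF_k$ is also generated by $\io|_{t_k}$ and $X(\sigma^{t_k}\io)$. The assertions follow by taking $\tau=t_k$ and $\tau=s_k$.
\end{proof}

\subsection{Martingales and random walks}

We write $\Av_k u_k=\limsup_{N}\frac1N\sum_{k=1}^Nu_k$. For random sequences, $u_k\sim v_k$ means that $\frac1N\sum_{k=1}^N(u_k-v_k)\to0$ almost surely. For $k\geq1$ we have $1\leq t_k\leq Kk$, and the sequence $(t_k)_{k\geq1}$ takes each value at most $K$ times. Hence
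\begin{equation}\label{eq-timechange}
\Av_k u_{t_k}\leq K^2\Av_n u_n\qquad\text{whenever all } u_n\geq0.
\end{equation}

The next lemma is our main tool. It is essentially \cite[Theorems 2.1 and 2.2]{HochmanHost}; see also \cite[Theorem 2.1]{HS15}.

\begin{lemma}\label{lemma-martingale}
Let $(\cB_k)$ be an increasing sequence of $\sigma$-algebras, and let $(U_k)$ be uniformly bounded complex random variables. Suppose that there are numbers $\delta_j\to0$ such that, for all $k,j\geq1$, the variable $U_k$ is within $\delta_j$ of a $\cB_{k+j}$-measurable one. Then $U_k\sim\E(U_k\mid\cB_k)$.
\end{lemma}

\begin{proof}
Fix $j$. As $k$ runs through a residue class modulo $j$, the variables $\E(U_k\mid\cB_{k+j})-\E(U_k\mid\cB_k)$ are bounded martingale differences. Their averages therefore tend to $0$ almost surely \cite[Chapter VII]{Feller}. Since $|U_k-\E(U_k\mid\cB_{k+j})|\leq2\delta_j$, it remains to let $j\to\infty$.
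\end{proof}

The two hypotheses of Theorem \ref{theorem-main} enter only through the next two lemmas. Both are classical facts about random walks; compare \cite{Robbins}.

\begin{lemma}\label{lemma-eccentric}
For every $R>0$, we have $\one\{|S_{t_k}-T_{t_k}|\leq R\}\sim0$.
\end{lemma}

\begin{proof}
By \eqref{eq-timechange}, it is enough to show that $U_n=\one\{|S_n-T_n|\leq R\}$ satisfies $U_n\sim0$. If $\chi_1\neq\chi_2$, this follows from the strong law of large numbers. Otherwise, the steps of $S_n-T_n$ have mean zero and, by hypothesis (1), positive variance. The central limit theorem then shows that $r_j=\sup_{x\in\R}\bmu\{|x+S_j-T_j|\leq R\}$ tends to $0$. For each fixed $j$, Lemma \ref{lemma-martingale} gives $U_n\sim U_{n+j}\sim\E(U_{n+j}\mid\io|_n)\leq r_j$.
\end{proof}

We call a function $F:\R\to\R$ \emph{$\xi$-periodic} if it is continuous and every $\xi_i$ is a period of $F$. We write $\langle F\rangle$ for its mean value over a period.

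\begin{lemma}\label{lemma-equidistribution}
Let $q\in\N$, and for each $\io$ let $F_\io$ be a $\xi$-periodic function which depends only on $\io|_q$. Then $F_{\sigma^n\io}(T_n)\sim\E\langle F_\io\rangle$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemma-martingale} with $\cB_n$ generated by $\io|_n$. It gives $F_{\sigma^n\io}(T_n)\sim F(T_n)$, where $F=\E F_\io$.

There are $i,j\in\Gamma$ with $\eta_j/\xi_i\notin\Q$, since otherwise all the ratios in hypothesis (2) would be rational. Let $e$ be a nontrivial character of $\R/\xi_i\Z$. Then $e(\eta_j)\neq1$, so $c=\sum_l p_l\,e(\eta_l)\neq1$. Lemma \ref{lemma-martingale} gives $e(T_n)\sim e(T_{n+1})\sim c\,e(T_n)$, and hence $e(T_n)\sim0$. By Weyl's criterion, $F(T_n)\sim\langle F\rangle=\E\langle F_\io\rangle$.
\end{proof}

We also use the key renewal theorem \cite[Section XI.1]{Feller}: if the $\xi_i$ do not all lie in a discrete subgroup of $\R$, then for every continuous compactly supported function $\phi$,
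\begin{equation}\label{eq-renewal}
\lim_{t\to+\infty}\sum_{n\geq0}\E\,\phi(t-S_n)=\frac1{\chi_1}\int\phi.
\end{equation}
For an earlier use of renewal theory to average over the scale of a self-similar measure, see \cite{LiSahlsten}. From now on, let $J=[-K-1,1]$.

\begin{lemma}\label{lemma-renewal}
Let $\psi:\R\to[0,1]$ be continuous, with $\psi(t)\leq\sum_ip_i\psi(t-\xi_i)$ for all $t$. Then there is a $\xi$-periodic function $\Psi\geq0$ such that
$$
\langle\Psi\rangle=O\Big(\int_J\psi\Big)\qquad\text{and}\qquad\psi(t)\leq\Psi(t)+o(1)\quad\text{as }t\to+\infty.
$$
\end{lemma}

\begin{proof}
Choose a continuous $\phi$ with $0\leq\phi\leq\psi$ which equals $\psi$ on $[-K,0]$ and vanishes outside $J$. For $t>0$, iterate the hypothesis until the argument enters $[-K,0]$. This gives
$$
\psi(t)\leq\E\,\phi(t-S_\tau),\qquad\tau=\min\{n:\ S_n\geq t\}.
$$
If the $\xi_i$ generate a discrete group $c\Z$ with $c>0$, take $\Psi(t)=\sum_{n\in\Z}\phi(t-nc)$, which has mean $c^{-1}\int\phi$. Otherwise, take $\Psi$ to be the constant on the right of \eqref{eq-renewal}.
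\end{proof}

\section{Local entropy averages}\label{sec-lea}

The following lemma is a form of the local entropy averages method of Hochman and Shmerkin \cite{HS12}. We state it for a smoothed information function, so that no filtration has to be chosen in advance.

\begin{lemma}\label{lemma-information}
Let $\zeta$ be a measure on $\R$ and let $m\geq1$ be an integer. There are functions $h_k:\R\to[0,1]$, $k\geq1$, depending measurably on $\zeta$, with the following properties.
\begin{enumerate}
\item[(a)] The function $h_k$ is $2^{k+m}$-Lipschitz.
\item[(b)] If a measure $\rho$ is supported on an interval of length $R2^{-k}$, then
$$
\int h_k\,d\rho\geq\frac{H_{k+m}(\rho)-O_R(1)}{m}.
$$
\item[(c)] If $\liminf_N\frac1N\sum_{k=1}^Nh_k(z)\geq s$ for $\zeta$-almost every $z$, then $\dimh\zeta\geq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in\cD_{k+m}$, let $\widehat Q\in\cD_k$ be the interval containing $Q$, and put $w(Q)=\zeta(Q)/\zeta(\widehat Q)$, with $0/0=0$. At the common endpoint of two adjacent intervals $Q,Q'\in\cD_{k+m}$, give $h_k$ the value
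$$
-\tfrac1m\log\max\{2^{-m},w(Q),w(Q')\}\in[0,1],
$$
and interpolate linearly between these points. Then (a) holds. If $Q^-$ and $Q^+$ are the neighbours of $Q$, then on $Q$ we have
\begin{equation}\label{eq-sandwich}
w(Q)\leq2^{-mh_k}\leq w^*(Q):=2^{-m}+w(Q^-)+w(Q)+w(Q^+).
\end{equation}

An interval of $\cD_k$ contains $2^m$ intervals $Q$, and their weights $w(Q)$ add up to at most $1$. So for $\rho$ as in (b), the sum of $w^*(Q)$ over those $Q$ with $\rho(Q)>0$ is $O_R(1)$. Summing over the same $Q$ and using Jensen's inequality, we get
$$
H_{k+m}(\rho)-m\int h_k\,d\rho\leq\sum_Q\rho(Q)\log\frac{w^*(Q)}{\rho(Q)}\leq\log\sum_Qw^*(Q)\leq O_R(1),
$$
which is (b). By the first inequality in \eqref{eq-sandwich}, for $\zeta$-almost every $z$,
$$
\sum_{k=1}^Nh_k(z)\leq\frac1m\sum_{k=1}^N\log\frac{\zeta(\cD_k(z))}{\zeta(\cD_{k+m}(z))}\leq-\log\zeta(\cD_{N+m}(z)),
$$
because the middle sum telescopes. Now (c) follows from \eqref{eq-dimension}.
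\end{proof}

\section{Proof of Theorem \ref{theorem-main}}

Conjugating $\Phi$ by $(x,y)\mapsto(x,uy)$ with $u\neq0$ changes neither the linear parts nor the dimension of $\mu$. It is therefore enough to treat $\pi_0\mu$, the law of $X+Y$; this covers negative slopes as well. Put $\gamma=\min\{1,\dimh\mu\}$. Since $\pi_0$ is a Lipschitz map to $\R$, we have $\dimh\pi_0\mu\leq\gamma$.

For the lower bound, we need to know that the product $\nu\times\mu_\io$ is large enough.

\begin{proposition}\label{prop-slices}
If $\chi_1\leq\chi_2$, then $\dimh\nu+\dimh\mu_\io\geq\dimh\mu$ for $\bmu$-almost every $\io$.
\end{proposition}

This inequality is known from the work of Feng and Hu \cite{FengHu}. We postpone its direct proof to Section \ref{sec-slices}.

\subsection{Product measures}

In this section, $h_k$ denotes the functions given by Lemma \ref{lemma-information} for $\zeta=\pi_0\mu$ and an integer $m$. For $t\in\R$ and $\rho\in\cP$, define
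\begin{equation}\label{eq-psi}
\psi_m(t,\rho)=\sup\Big(\gamma-\iint h_k(a+bx+cy)\,d\nu(x)\,d\rho(y)\Big)^+\in[0,1],
\end{equation}
where the supremum is over all $k\geq1$ and $a,b,c\in\R$ such that
$$
2^{-k-K}\leq|c|\leq2^{-k}\qquad\text{and}\qquad|b|=2^t|c|.
$$
Thus $\psi_m(t,\rho)$ measures how far the mean information can fall below $\gamma$ on a copy of $\nu\times\rho$ whose factors have relative scale $2^t$.

\begin{lemma}\label{lemma-psi}
The function $\psi_m$ has the following properties.
\begin{enumerate}
\item[(a)] It is continuous, and $2^m$-Lipschitz in $\rho$.
\item[(b)] For all $t$ and $\rho$, we have $\psi_m(t,\rho)\leq\sum_ip_i\psi_m(t-\xi_i,\rho)$.
\item[(c)] If $\chi_1\leq\chi_2$, then $\E\int_J\psi_m(t,\mu_\io)\,dt\to0$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-information}(a), the integrand $h_k(a+c(\pm2^tx+y))$ is $2^m$-Lipschitz as a function of $y$ and as a function of $2^t$. This gives (a).

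For (b), insert $\nu=\sum_ip_if_i\nu$ into \eqref{eq-psi}. Replacing $x$ by $f_i(x)$ changes $a$ and multiplies $|b|$ by $2^{-\xi_i}$.

For (c), let $t\in J$. The image of $\nu\times\mu_\io$ under $(x,y)\mapsto a+bx+cy$ is then supported on an interval of length $6\cdot2^{-k}$. Lemma \ref{lemma-information}(b) and \eqref{eq-scaling} give
$$
\psi_m(t,\mu_\io)\leq\max_{u=\pm2^t}\Big(\gamma-\frac1mH_m(P_u(\nu\times\mu_\io))\Big)^++O(1/m).
$$
By Proposition \ref{prop-slices}, almost every $\io$ satisfies $\dimh(\nu\times\mu_\io)\geq\dimh\mu$. For such $\io$, Theorem \ref{theorem-marstrand} and \eqref{eq-dimension} show that the right-hand side tends to $0$ for almost every $t$. We conclude by bounded convergence.
\end{proof}

\subsection{Averaging out the two coordinates}

Let $E_k$ be the event $\{t_k<s_k\}$. It equals $\{S_{t_k}<k\}$, so $E_k\in\cF_k$. The next proposition is the heart of the proof.

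\begin{proposition}\label{prop-main}
Let $\varepsilon>0$. For every large enough $m$, almost surely
$$
\Av_k\one_{E_k}\big(\gamma-h_k(X+Y)\big)\leq O(\varepsilon).
$$
\end{proposition}

\begin{proof}
Almost surely $S_{t_k}/k\to\chi_1/\chi_2$. If $\chi_1>\chi_2$, then only finitely many $E_k$ occur, and there is nothing to prove. So assume that $\chi_1\leq\chi_2$. By Lemma \ref{lemma-psi}(c), every large $m$ satisfies
\begin{equation}\label{eq-choiceofm}
\E\int_J\psi_m(t,\mu_\io)\,dt\leq\varepsilon.
\end{equation}
Fix such an $m$. For $\rho\in\cP$, define the random variable
$$
V_k(\rho)=\gamma-\int h_k\big(X+g_{\io|_{t_k}}(y)\big)\,d\rho(y).
$$
It takes values in $[-1,1]$ and is $2^m$-Lipschitz in $\rho$.

\medskip
\emph{Step 1: Averaging out $Y$.} By Lemmas \ref{lemma-laws} and \ref{lemma-information}(a), the $\sigma$-algebra $\cF_{k+j}$ determines $h_k(X+Y)$ up to an error of $2^{m+1-j}$. Hence Lemma \ref{lemma-martingale} applies with the filtration $(\cF_k)$. Together with Lemma \ref{lemma-laws}, it gives
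\begin{equation}\label{eq-step1}
\one_{E_k}\big(\gamma-h_k(X+Y)\big)\sim\one_{E_k}V_k(\mu_{\sigma^{t_k}\io}).
\end{equation}

\medskip
\emph{Step 2: Freezing the slice.} By martingale convergence, the measures $\E(\mu_\io\mid\io|_q)$ almost surely tend to $\mu_\io$ in $\cP$ as $q\to\infty$. We can therefore choose $q\geq1$ and measures $\rho_\io\in\cP$, depending only on $\io|_q$, such that
\begin{equation}\label{eq-choiceofq}
\E\,d(\mu_\io,\rho_\io)\leq2^{-m}\varepsilon.
\end{equation}
By \eqref{eq-timechange} and Birkhoff's theorem, almost surely
\begin{equation}\label{eq-step2}
\Av_k\big|V_k(\mu_{\sigma^{t_k}\io})-V_k(\rho_{\sigma^{t_k}\io})\big|\leq K^22^m\Av_nd(\mu_{\sigma^n\io},\rho_{\sigma^n\io})\leq K^2\varepsilon.
\end{equation}

By Lemma \ref{lemma-psi}, we may apply Lemma \ref{lemma-renewal} to each of the finitely many functions $\psi_m(\cdot,\rho_\io)$. We obtain $\xi$-periodic functions $\Psi_\io\geq0$, depending only on $\io|_q$, and an integer $L\geq1$ such that
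\begin{equation}\label{eq-choiceofL}
\psi_m(t,\rho_\io)\leq\Psi_\io(t)+\varepsilon\qquad\text{for all }\io\text{ and all }t\geq L-K.
\end{equation}
Moreover, \eqref{eq-choiceofm}, \eqref{eq-choiceofq} and Lemma \ref{lemma-psi}(a) give
\begin{equation}\label{eq-smallmean}
\E\langle\Psi_\io\rangle=O\Big(\E\int_J\psi_m(t,\rho_\io)\,dt\Big)=O(\varepsilon).
\end{equation}

Let $E_k'=\{t_k+q\leq s_{k-L}\}\subseteq E_k$. On $E_k\setminus E_k'$ we have $k-L-qK\leq S_{t_k}<k$, and so $|S_{t_k}-T_{t_k}|\leq L+(q+1)K$. Thus $\one_{E_k\setminus E_k'}\sim0$ by Lemma \ref{lemma-eccentric}. In view of \eqref{eq-step1} and \eqref{eq-step2}, it remains to show that almost surely
$$
\Av_kW_k\leq O(\varepsilon),\qquad\text{where }W_k=\one_{E_k'}V_k(\rho_{\sigma^{t_k}\io}).
$$

\medskip
\emph{Step 3: Averaging out $X$.} The word $\io|_{s_{k-L}}$ determines whether $E_k'$ occurs. If it does, this word begins with $\io|_{t_k+q}$, and so it also determines $g_{\io|_{t_k}}$ and $\rho_{\sigma^{t_k}\io}$. Thus $W_k$ is a function of $\io|_{s_{k-L}}$ and $X$, and it is $2^{k+m}$-Lipschitz in $X$. In particular, $\cG_{k-L+j}$ determines $W_k$ up to an error of $2^{m+L+1-j}$. Hence Lemma \ref{lemma-martingale} applies with the filtration $(\cG_{k-L})_k$. Together with Lemma \ref{lemma-laws} and the definition \eqref{eq-psi}, it gives
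\begin{align*}
W_k&\sim\one_{E_k'}\Big(\gamma-\iint h_k\big(f_{\io|_{s_{k-L}}}(x)+g_{\io|_{t_k}}(y)\big)\,d\nu(x)\,d\rho_{\sigma^{t_k}\io}(y)\Big)\\
&\leq\psi_m\big(T_{t_k}-S_{s_{k-L}},\ \rho_{\sigma^{t_k}\io}\big).
\end{align*}
For $k\geq L$ we have $T_{t_k}-S_{s_{k-L}}\geq L-K$. Also, $S_{s_{k-L}}$ is a sum of periods of $\Psi_{\sigma^{t_k}\io}$. So by \eqref{eq-choiceofL}, the last expression is at most $\Psi_{\sigma^{t_k}\io}(T_{t_k})+\varepsilon$. Finally, \eqref{eq-timechange}, Lemma \ref{lemma-equidistribution} and \eqref{eq-smallmean} show that almost surely
\[
\Av_kW_k\leq K^2\Av_n\Psi_{\sigma^n\io}(T_n)+\varepsilon=K^2\,\E\langle\Psi_\io\rangle+\varepsilon=O(\varepsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Exchanging the two coordinates preserves the hypotheses, the number $\gamma$, the variable $X+Y$ and the functions $h_k$, while it exchanges $s_k$ and $t_k$. So Proposition \ref{prop-main} also holds with $\{s_k<t_k\}$ in place of $E_k$. If $s_k=t_k$, then $|S_{t_k}-T_{t_k}|\leq K$, and hence $\one\{s_k=t_k\}\sim0$ by Lemma \ref{lemma-eccentric}. Adding the three cases, we find that for every $\varepsilon>0$ and large enough $m$, almost surely
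$$
\Av_k\big(\gamma-h_k(X+Y)\big)\leq O(\varepsilon).
$$
Lemma \ref{lemma-information}(c) now gives $\dimh\pi_0\mu\geq\gamma-O(\varepsilon)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{remark}
It matters that $h_k$ is compared with an entropy only after both coordinates have been averaged out. Applying Lemma \ref{lemma-information}(b) directly after Step 1 would give only the dimension of the slices as a lower bound.
\end{remark}

\section{Proof of Proposition \ref{prop-slices}}\label{sec-slices}

Let $X_m=\lfloor2^mX\rfloor$ and $Y_m=\lfloor2^mY\rfloor$. We write $H(\cdot\mid\cdot)$ for conditional Shannon entropy and $I(U;V)=H(U)-H(U\mid V)$ for mutual information. Thus $H(X_m)=H_m(\nu)$ and $H(Y_m\mid X)=\E H_m(\mu_\io)$. Set
$$
\alpha=\limsup_{m\to\infty}\frac{H(X_m)}m,\qquad\beta=\limsup_{m\to\infty}\frac{H(Y_m\mid X)}m.
$$
The proposition is the combination of the next two claims. The first is an application of local entropy averages; compare \cite[Section 6.4]{HochmanRd}. The mutual information in the second is a form of the projection entropy of \cite{FengHu}.

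\begin{claim}
We have $\dimh\nu\geq\alpha$, and $\dimh\mu_\io\geq\beta$ for $\bmu$-almost every $\io$.
\end{claim}

\begin{proof}
Fix $m$, and let $h_k$ now be given by Lemma \ref{lemma-information} for $\zeta=\nu$. By Lemma \ref{lemma-martingale} with the filtration $(\cG_k)$, followed by Lemma \ref{lemma-information}(b) and \eqref{eq-scaling},
$$
h_k(X)\sim\int h_k\,d(f_{\io|_{s_k}}\nu)\geq\frac{H(X_m)-O(1)}m.
$$
By Lemma \ref{lemma-information}(c), the right-hand side is a lower bound for $\dimh\nu$. Hence $\dimh\nu\geq\alpha$.

Next let $h_k$ be given by Lemma \ref{lemma-information} for $\zeta=\mu_\io$. These functions are random, but they depend only on $X$. So the same argument, with the filtration $(\cF_k)$, gives
\begin{equation}\label{eq-sliceaverage}
h_k(Y)\sim\int h_k\,d(g_{\io|_{t_k}}\mu_{\sigma^{t_k}\io})\geq\frac{H_m(\mu_{\sigma^{t_k}\io})-O(1)}m.
\end{equation}

Every bounded measurable function $F$ on $\Gamma^\N$ satisfies $F(\sigma^{t_k}\io)\sim\E F$. Indeed, if $F$ depends only on the first $q$ symbols, this is Lemma \ref{lemma-martingale} with $\cB_k$ generated by $\io|_{t_k}$, because $t_{k+(q+1)K}\geq t_k+q$. The general case follows by approximating $F$ in $L^1(\bmu)$ and bounding the error by \eqref{eq-timechange} and Birkhoff's theorem.

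Taking $F(\io)=H_m(\mu_\io)$ in \eqref{eq-sliceaverage}, we see that almost surely
$$
\liminf_{N\to\infty}\frac1N\sum_{k=1}^Nh_k(Y)\geq\frac{H(Y_m\mid X)-O(1)}m.
$$
Given $X$, the law of $Y$ is $\mu_\io$. So by Lemma \ref{lemma-information}(c), the right-hand side is a lower bound for $\dimh\mu_\io$ for almost every $\io$. Letting $m\to\infty$ finishes the proof.
\end{proof}

\begin{claim}
If $\chi_1\leq\chi_2$, then $\dimh\mu\leq\alpha+\beta$.
\end{claim}

\begin{proof}
Let $\wo=\io|_{s_m}$, a random word with finitely many possible values. By Lemma \ref{lemma-laws} and \eqref{eq-scaling}, for every $j\geq1$,
$$
I(\wo;X_{jm})=H(X_{jm})-H(X_{jm}\mid\wo)=H(X_{jm})-H(X_{(j-1)m})+O(1).
$$
The left-hand side increases to $I(\wo;X)$ as $j\to\infty$. Averaging over $1\leq j\leq N$ and letting $N\to\infty$, we get
$$
I(\wo;X)\leq m\alpha+O(1).
$$

Given $\wo$, the point $(X,Y)$ lies in a rectangle of width $2^{1-m}$ and height $2^{1-T_{s_m}}$. Almost surely $T_{s_m}/m\to\chi_2/\chi_1\geq1$, so by bounded convergence,
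$$
H(X_m,Y_m\mid\wo)\leq\E(m-T_{s_m})^++O(1)=o(m).
$$
The chain rule now gives
\begin{align*}
H_m(\mu)&=H(Y_m\mid X)+I(X_m,Y_m;X)\\
&\leq H(Y_m\mid X)+I(\wo;X)+H(X_m,Y_m\mid\wo)\leq m(\alpha+\beta)+o(m),
\end{align*}
and the claim follows from \eqref{eq-dimension}.
\end{proof}

\end{document}
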